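\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\calC{{\mathcal C}}
\def\calF{{\mathcal F}}
\def\G{{\Gamma}}
\def\odd{\operatorname{odd}}
\def\im{\operatorname{im}}

\begin{document}

\title{Spanning trees and $q$-flow lattices modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dancso and Licata proved that the $q$-flow lattice, and likewise the $q$-cut lattice, of a 2-edge-connected loopless graph with a spanning tree determines the pair up to 2-isomorphism. We give a short, self-contained proof. The value and the derivative of the $q$-norm at $q=1$ split the Euclidean norm into a tree part and a non-tree part. Minimising each part over residue classes modulo 2 recovers the tree edges and the non-tree edges separately, as characters of a finite group. One elementary lemma serves for both directions of the theorem, for cuts as well as flows, and it also holds for regular matroids.
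\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattices and graphs}
An {\em integer flow} on an oriented graph $\G$ is a labelling of the edges by integers which is conserved at every vertex. The flows form a sublattice $\calF(\G)$ of the Euclidean lattice $\Z^{E(\G)}$, whose orthogonal complement is the lattice of {\em integer cuts} $\calC(\G)$; see \cite{BHN}. A {\em 2-isomorphism} of graphs is a bijection of their edge sets under which cycles correspond to cycles. Caporaso--Viviani \cite{CV} and Su--Wagner \cite{SW} showed that the abstract lattice $\calF(\G)$ determines a 2-edge-connected graph up to 2-isomorphism.

\subsection{$q$-lattices and spanning trees}
Given a spanning tree $T$ of $\G$, Dancso and Licata \cite{DL} construct a Koszul algebra, and find in its graded Grothendieck group deformations $\calF_q(\G,T)$ and $\calC_q(\G,T)$ of the two lattices. These are free $\Z[q,q^{-1}]$-modules with sesquilinear forms. Our aim is to give a simpler proof of their classification theorem \cite[Theorem 4.5]{DL}, which appears below as Theorem~\ref{thm:main}.

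\begin{theorem*}
Let $\G$ and $\G'$ be 2-edge-connected graphs with spanning trees $T$ and $T'$. Then $\calF_q(\G,T)\cong\calF_q(\G',T')$ exactly when some 2-isomorphism from $\G$ to $\G'$ carries $T$ to $T'$. The same criterion holds for the $q$-cut lattices of connected loopless graphs.
\end{theorem*}

The proof in \cite{DL} has four ingredients. A rigidity lemma identifies the basis of fundamental cycles. Greene's strengthening \cite{Gr} of the classical theorem, proved using lattice gluing and Elkies' characterisation of $\Z^n$, supplies a bijection of edges. This bijection need not respect the trees, so it is corrected by transpositions. For the converse, one quotes the fact that a 2-isomorphism lifts to a signed bijection preserving flows, which follows from Whitney's structure theorem (see \cite[Section 2]{DG}).

Our starting point is that an isomorphism of $q$-lattices preserves, at $q=1$, each of the two quadratic forms
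$$\sum_{e\in T}x_e^2\qquad\text{and}\qquad\sum_{e\notin T}x_e^2 .$$
From the first we read off the tree edges, and from the second the remaining edges. The bijection so obtained respects the trees by construction, so neither a distinguished basis nor a correction is needed. The classical theorem is not used; it drops out of the same argument. The only input from graph theory is that every flow or cut agrees modulo 2 with one whose coordinates are $0$ and $\pm1$. The same fact proves the converse.

The method of reading off edges is not new. Minimal norms of classes modulo 2 and their Fourier transforms are the {\em vonorms} and {\em conorms} of Conway and Sloane \cite{CS}. The closest earlier work is that of Chua, Kummer and Sturmfels \cite[Theorem 4.2]{CKS}, who use them to recover a metric graph from its tropical Riemann matrix; Mandelshtam \cite{Ma} has recently proved a converse. Our comparison of characters is the Ward--Wood proof \cite{WW} of the MacWilliams extension theorem, in the binary case. Substituting these results for Greene's would shorten the proof in \cite{DL}, but would leave its other three ingredients in place. What we add is the application of the method to the two possibly degenerate forms above. To separate them we use the symmetry $q\mapsto q^{-1}$, which also drives the rigidity lemma of \cite{DL}. For the converse we follow the chordless cycle proof of Camion's theorem on signings \cite{Ca,Ge}, with parity in place of determinants. All of these arguments are given in full.

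\subsection{Plan}
In Section~\ref{sec:lattices} we prove the lemma on reduction modulo 2 and write the $q$-lattices in edge coordinates. Section~\ref{sec:main} contains the proof of the theorem, followed by short accounts of regular matroids and of the $q$-Matrix-Tree theorem.

\section{Cuts, flows and their $q$-analogues}\label{sec:lattices}

\subsection{The classical lattices}
Graphs are finite and connected, and may have loops and multiple edges. Such a graph is 2-edge-connected when it has no bridge. A {\em cycle} is the edge set of a simple closed path. A set of edges is {\em even} if it has even degree at each vertex, loops counting twice; the cycles are the minimal non-empty even sets. An {\em edge cut} is the set of edges joining a set of vertices to its complement. By counting degrees, a set is even if and only if it meets every edge cut in an even number of edges.

Orient $\G=(V,E)$ arbitrarily, let $\partial:\Q^E\to\Q^V$ be the boundary map, and let $\partial^*$ be its adjoint. The flow and cut lattices
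$$\calF=\ker\partial\cap\Z^E,\qquad \calC=\im\partial^*\cap\Z^E$$
are each other's orthogonal complements in $\Z^E$. For $x\in\Z^E$, write $\odd(x)$ for the set of edges $e$ with $x_e$ odd.

\begin{lemma}\label{lem:lift}
Let $\Lambda$ be $\calF$ or $\calC$. For every $x\in\Lambda$, the class $x+2\Lambda$ contains a vector $y$ with all coordinates in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
If $x$ is a flow, then $\odd(x)$ is even, and hence a disjoint union of cycles. Let $y$ send one unit of flow around each of them. If $x$ is a cut, then $x=\partial^*h$, where $h$ is integer valued once we normalise it to vanish at one vertex. Let $y=\partial^*h_0$, where $h_0:V\to\{0,1\}$ is the parity of $h$. In both cases $(x-y)/2$ is an integer vector in $\ker\partial$ or $\im\partial^*$ respectively, so it lies in $\Lambda$.
\end{proof}

The same constructions show that the sets $\odd(x)$, $x\in\Lambda$, are precisely the even sets if $\Lambda=\calF$, and precisely the edge cuts if $\Lambda=\calC$.

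Fix a spanning tree $T$. The fundamental cycles and fundamental cuts are
$$C_f=f+\sum_{e\in T}M_{ef}\,e\quad(f\notin T),\qquad K_e=e-\sum_{f\notin T}M_{ef}\,f\quad(e\in T),$$
where $M_{ef}=\pm1$ if $e$ lies on the unique cycle in $T\cup\{f\}$, and $M_{ef}=0$ otherwise. They are bases of $\calF$ and $\calC$: a flow $x$ equals $\sum_{f\notin T}x_fC_f$, and a cut $x$ equals $\sum_{e\in T}x_eK_e$. Let $B$ be the bipartite graph on $T\sqcup(E\setminus T)$ which has an edge $ef$, with sign $M_{ef}$, whenever $M_{ef}\neq0$.

\subsection{The $q$-lattices in edge coordinates}\label{subsec:q}
Let $R=\Z[q,q^{-1}]$, and write $\bar a(q)=a(q^{-1})$.

\begin{definition}\label{def:q}
Fix an integer $k\ne0$, and let $(\Lambda,S)$ be either $(\calF,E\setminus T)$ or $(\calC,T)$. Let $\Lambda_q=R\otimes_\Z\Lambda\subseteq R^E$, with the form
\begin{equation}\label{eq:form}
\langle x,y\rangle=\sum_{e\in S}\bar x_e\,y_e+q^k\sum_{e\notin S}\bar x_e\,y_e
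\end{equation}
and the involution $d(x)=\bar x$. In the first case this is the {\em $q$-flow lattice} $\calF_q(\G,T)$, and in the second the {\em $q$-cut lattice} $\calC_q(\G,T)$.
\end{definition}

The fundamental bases are fixed by $d$, and their Gram matrices are $I+q^kM^tM$ and $I+q^kMM^t$. For $k=2$ this is the combinatorial description of the two $q$-lattices in \cite[Remark 4.2]{DL}.

An {\em isomorphism} is an $R$-linear bijection preserving the form. It makes no difference whether we also require it to commute with $d$: we never assume this, and the isomorphisms we construct do commute with $d$.

\begin{remark}
Let us check Definition~\ref{def:q} directly against the homological definition. The algebra of \cite{DL} is the path algebra of the double of $B$, modulo the paths of length two with both ends in $T$. Write $P_i$ and $L_i$, $i\in E$, for its indecomposable projective and simple modules. The $q$-flow lattice is spanned by the $[P_f]$ with $f\notin T$, the $q$-cut lattice by the $[L_e]$ with $e\in T$, and in each case $d$ fixes these generators. The Euler pairing $G_{ij}=\langle[P_i],[P_j]\rangle$ counts the non-zero paths from $i$ to $j$, each weighted by its sign and by $q^{\rm length}$. Listing $T$ first, we get
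$$G=\begin{bmatrix}I&qM\\ qM^t&I+q^2M^tM\end{bmatrix},\qquad
G^{-1}=\begin{bmatrix}I+q^2MM^t&-qM\\ -qM^t&I\end{bmatrix}.$$
Since $\langle[P_i],[L_j]\rangle=\delta_{ij}$, the simple classes have Gram matrix $\overline{G}^{\,-1}$. So the Euler form gives $k=2$ for flows and $k=-2$ for cuts. Allowing any $k\ne0$ covers both conventions for cuts.
\end{remark}

\section{The $q$-lattices and 2-isomorphisms}\label{sec:main}

Primes will denote the objects attached to a second pair $(\G',T')$.

\begin{theorem}\label{thm:main}
Let $\G$ and $\G'$ be connected graphs with spanning trees $T$ and $T'$, and consider the statements:
\begin{enumerate}
\item $\calF_q(\G,T)\cong\calF_q(\G',T')$;
\item there is a 2-isomorphism $F:E\to E'$ with $F(T)=T'$;
\item $\calC_q(\G,T)\cong\calC_q(\G',T')$.
\end{enumerate}
Then $(2)$ implies $(1)$ and $(3)$. If neither graph has a bridge, then $(1)$ implies $(2)$. If neither graph has a loop, then $(3)$ implies $(2)$. In particular, all three are equivalent for 2-edge-connected loopless graphs.
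\end{theorem}

\subsection{From $q$-lattices to graphs}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ and $(3)\Rightarrow(2)$]
Let $\Lambda$ be $\calF$ or $\calC$, as appropriate. An isomorphism $\Lambda_q\to\Lambda'_q$ specialises at $q=1$ to an isomorphism of groups $\varphi:\Lambda\to\Lambda'$. For $X\subseteq E$ and $x\in\Lambda$, put $N_X(x)=\sum_{e\in X}x_e^2$.

If $a\in R$, then $\bar aa$ is invariant under $q\mapsto q^{-1}$, so its derivative at $q=1$ vanishes. Hence, by \eqref{eq:form}, every $z\in\Lambda_q$ satisfies
$$\langle z,z\rangle\big|_{q=1}=N_E(z(1)),\qquad
\frac{d}{dq}\langle z,z\rangle\Big|_{q=1}=k\,N_{E\setminus S}(z(1)).$$
Thus $\varphi$ preserves these two quadratic forms, and therefore also $N_S=N_E-N_{E\setminus S}$. In other words,
\begin{equation}\label{eq:two}
N_X=N_{X'}\circ\varphi\quad\text{ for }(X,X')=(T,T')\text{ and }(X,X')=(E\setminus T,\,E'\setminus T').
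\end{equation}

Each edge $e$ defines a character $\chi_e(x)=(-1)^{x_e}$ of the finite group $\Lambda/2\Lambda$. It is non-trivial, because a non-bridge lies on a cycle and a non-loop lies in an edge cut. A vector in $x+2\Lambda$ is non-zero on every edge of $\odd(x)$, and the vector of Lemma~\ref{lem:lift} is $\pm1$ on those edges and zero elsewhere. So
\begin{equation}\label{eq:min}
\min_{y\in x+2\Lambda}N_X(y)=|\odd(x)\cap X|=\frac12\sum_{e\in X}\bigl(1-\chi_e(x)\bigr).
\end{equation}
All of this holds for $\G'$ too, and $\varphi$ maps $x+2\Lambda$ onto $\varphi(x)+2\Lambda'$. For both pairs $(X,X')$ in \eqref{eq:two} we therefore have
$$\sum_{e\in X}(1-\chi_e)=\sum_{e'\in X'}(1-\chi_{e'}\circ\varphi).$$
Distinct characters are linearly independent, so each non-trivial character occurs equally often among the $\chi_e$ and among the $\chi_{e'}\circ\varphi$. Matching equal characters, once for each pair $(X,X')$, gives a bijection $F:E\to E'$ with $F(T)=T'$ and $\chi_{F(e)}\circ\varphi=\chi_e$ for all $e$.

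The last equation says that $F(\odd(x))=\odd(\varphi(x))$ for all $x\in\Lambda$. If $\Lambda=\calF$, this means that $F$ identifies the even sets of the two graphs. If $\Lambda=\calC$, it identifies their edge cuts, and hence again their even sets. In either case $F$ identifies the minimal non-empty even sets, which are the cycles.
\end{proof}

\begin{example}
Let $\G$ be a triangle with edges $a,b,c$, together with an edge $a'$ parallel to $a$. The non-zero classes of $\calF/2\calF$ correspond to the cycles $\{a,a'\}$, $\{a,b,c\}$ and $\{a',b,c\}$. By \eqref{eq:min}, the minima of $N_T$ on these classes are $0,2,2$ for $T=\{b,c\}$, and $1,2,1$ for $T=\{a,b\}$. So these two trees have non-isomorphic $q$-flow lattices.
\end{example}

\begin{remark}
If $\varphi$ is only an isometry of the classical lattices, the last two paragraphs of the proof apply with $(X,X')=(E,E')$. This recovers the theorem of \cite{CV,SW}.
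\end{remark}

\subsection{From graphs to $q$-lattices}
For the converse we need to know that the signs in $M$ are determined by the unsigned graph $B$, up to reorienting edges of $\G$.

\begin{lemma}\label{lem:hole}
The product of the signs around a chordless cycle of length $2m$ in $B$ is $(-1)^m$.
\end{lemma}

\begin{proof}
Let $f_1,e_1,\dots,f_m,e_m$ be the vertices of the cycle in order, with $e_i\in T$ and indices taken modulo $m$. Apply Lemma~\ref{lem:lift} to the flow $\sum_iC_{f_i}$. Looking at the coordinates outside $T$, we see that the resulting flow is $y=\sum_iu_iC_{f_i}$ with $u_i=\pm1$. As there are no chords,
$$y_{e_i}=u_iM_{e_if_i}+u_{i+1}M_{e_if_{i+1}}.$$
This number is even and lies in $\{0,\pm1\}$, so it is zero. Hence $M_{e_if_i}M_{e_if_{i+1}}=-u_iu_{i+1}$, and we take the product over $i$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$]
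Identify $E'$ with $E$ using $F$. The two graphs then have the same tree and the same cycles, so $B=B'$ as unsigned graphs. Label the edge $ef$ of $B$ by $M_{ef}M'_{ef}$. By Lemma~\ref{lem:hole}, the labels have product $1$ around every chordless cycle. The same follows for all cycles by induction on length, since a chord splits a cycle into two shorter ones and is counted once in each.

Choose signs $s_i=\pm1$, $i\in E$, so that $M_{ef}M'_{ef}=s_es_f$ on the edges of a maximal forest of $B$. Every other edge of $B$ closes a cycle with this forest, so the equation holds there too. The map $(x_i)\mapsto(s_ix_i)$ therefore sends $C_f$ to $s_fC'_f$ and $K_e$ to $s_eK'_e$. It preserves the form \eqref{eq:form} and commutes with $d$, so it gives both isomorphisms.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Regular matroids}
It is noted in \cite{DL} that the theorem extends to regular matroids. So does our proof, reading {\em basis}, {\em circuit} and {\em coloop} for spanning tree, cycle and bridge. A regular matroid with basis $T$ is represented by a totally unimodular matrix $(I\mid -M)$. The lattices $\calF$ and $\calC$ are the integer kernels of $(I\mid-M)$ and $(M^t\mid I)$, with bases $\{C_f\}$ and $\{K_e\}$ as before.

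To prove Lemma~\ref{lem:lift} here, we use the Hoffman--Kruskal theorem \cite{HK}: if $D$ is totally unimodular and $a,b$ are integer vectors, then the polytope $\{z: Dz=0,\ a\le z\le b\}$ has integer vertices. Let $D$ be the matrix defining $\Lambda$, and take $a=\lfloor x/2\rfloor$ and $b=\lceil x/2\rceil$ coordinatewise. The polytope contains $x/2$, so it has a vertex $z\in\Lambda$, and $y=x-2z$ is the required vector.

The reductions of $\calF$ and $\calC$ modulo 2 are the kernel and the row space of $(I\mid-M)$ over $\mathbb F_2$. These are each other's orthogonal complements, and they take the place of the even sets and the edge cuts. By total unimodularity the matrix represents the same matroid over $\mathbb F_2$, so the circuits are the minimal non-empty supports in the kernel. Finally, $\chi_e$ is trivial on $\calF$ only for coloops, and on $\calC$ only for loops. No other property of graphs was used.

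\subsection{The determinant}
For completeness we derive the other graph-theoretic result of \cite{DL}, the $q$-Matrix-Tree theorem, from Definition~\ref{def:q}. It is the case $k=2$ of the following proposition, whose proof is the usual Cauchy--Binet argument.

\begin{proposition}
The Gram determinant of $\calC_q(\G,T)$ is $\sum_Jq^{k|J\setminus T|}$, where $J$ runs over the spanning trees of $\G$.
\end{proposition}

\begin{proof}
Let $K$ be the matrix with rows $K_e$, and $K_J$ its submatrix with columns in $J$. By \eqref{eq:form} and the Cauchy--Binet formula, the determinant is $\sum_{|J|=|T|}(\det K_J)^2q^{k|J\setminus T|}$. Now $K_J$ represents the coordinate projection $\calC\to\Z^J$. If $J$ is a spanning tree, its fundamental cuts form a basis of $\calC$ which projects to the standard basis, so $\det K_J=\pm1$. Otherwise $J$ contains a cycle. The flow around it is orthogonal to every row of $K$, so $\det K_J=0$.
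\end{proof}

\end{document}
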